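\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\dto}{\dashrightarrow}
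\newcommand{\NE}{\overline{\operatorname{NE}}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\di}{div}

\begin{document}

\title[Log canonical models for unbounded sets of boundaries]{On finiteness of log canonical models for unbounded sets of boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to U$ be a projective morphism. We prove that the lc pairs $(X,\De)$ have finitely many log canonical models over $U$ as long as the numerical class of $K_X+\De$ keeps a fixed distance, inside a given rational polyhedron, from the classes which do not come from lc pairs. Neither the support nor the degree of $\De$ is bounded. In particular, for a fixed ample divisor $A$, the divisors $K_X+A+B$ have finitely many ample models when $B$ runs over all lc boundaries.
\end{abstract}

\maketitle

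\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec: introduction}

All varieties are quasi-projective over $\Cc$, and $\pi\colon X\to U$ denotes a projective morphism of normal varieties.

The log canonical model of a pair $(X,\De)$ over $U$ changes with the boundary $\De$, and one would like to know when only finitely many models occur. By \cite[Corollary 1.1.5]{BCHM10}, this is so on a variety of klt type for the lc boundaries $A+B$, where $A$ is a fixed general ample divisor and $B$ lies in a fixed finite dimensional space. Z.~Li \cite[Theorem 1.1]{Li20} removed the ample divisor. He considered a convex set $Q$ of klt boundaries of non-negative relative Kodaira dimension, and proved finiteness on every rational polytope in the relative interior of $Q$. Jiao \cite{Jia20} independently treated polytopes on which the Kodaira dimension is constant.

The existence of good minimal models has since been proved for lc pairs \cite{Ope26,HJL26}. By a standard argument, finiteness now holds on every polytope of lc boundaries (see Proposition \ref{prop: polytope}). The remaining hypothesis is the polytope itself, which bounds both the support and the degree of $\De$. It cannot simply be dropped: X.~Li and Z.~Li \cite[Theorem 1.4]{LL26} found a smooth threefold with ample canonical divisor whose klt boundaries give infinitely many non-isomorphic log canonical models. We show that unboundedness alone never causes such behavior.

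Let $\Ll(X)$ be the convex set of all $\Rr$-divisors $\De\geq 0$ such that $(X,\De)$ is lc, and put
\[
c(\De)=[K_X+\De]\in N^1(X/U).
\]
Fix a norm on $N^1(X/U)$, with closed balls $\Bb(x,\delta)$. For $P\subset\Ll(X)$, let $\Ee_\pi(P)$ be the set of $\De\in P$ such that $K_X+\De$ is pseudo-effective over $U$. Let $\Aa_{\phi,\pi}(P)$ be the set of $\De\in P$ whose log canonical model over $U$ is the rational map $\phi$. A rational polyhedron is allowed to be unbounded, or to be the whole space.

\begin{theorem}\label{thm: main}
Let $Q\subset \Ll(X)$ be a convex set, $\Pi\subset N^1(X/U)$ be a rational polyhedron and $\delta>0$. Set
\[
P=\{\De\in Q \mid c(\De)\in\Pi \text{ and } \Pi\cap\Bb(c(\De),\delta)\subset c(Q)\}.
\]
\begin{enumerate}
\item There is a finite set of rational maps $\phi_i\colon X\dto Z_i/U$, $1\leq i\leq q$, with
\[
\Ee_\pi(P)=\bigcup_{i=1}^q \Aa_{\phi_i,\pi}(P).
\]
Moreover $\Aa_{\phi_i,\pi}(P)=P\cap c^{-1}(\Sigma_i)$, where $\Sigma_i$ is a finite union of relative interiors of rational polyhedra.
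\item There is a polytope $P_0\subset Q$ such that every $\De\in P$ has exactly the same minimal model programs over $U$ as some $\De'\in P_0$.
\end{enumerate}
\end{theorem}

As in \cite{Li20}, we count the maps and not only their targets. If $c(Q)$ is itself a rational polyhedron, then $\Pi=c(Q)$ gives $P=Q$. Taking for $Q$ a rational polytope, we recover \cite[Theorem 1.1]{Li20}. In general $P$ spans an infinite dimensional space and $c(P)$ is unbounded. For instance, the finiteness in \cite[Corollary 1.1.5]{BCHM10} holds for all boundaries at once.

\begin{corollary}\label{cor: ample}
Let $A$ be an $\Rr$-divisor which is ample over $U$. When $B$ runs over the whole of $\Ll(X)$, the divisors $K_X+A+B$ have only finitely many ample models over $U$.

If $U$ is a point and $X$ is of klt type, then the $(K_X+A+B)$-minimal model programs, for all $B\in\Ll(X)$ together, have bounded length and produce only finitely many marked models and marked Mori fiber spaces.
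\end{corollary}

In the setting of \cite{Li20}, the polytope can be replaced by a shrunken copy of the entire convex set.

\begin{corollary}\label{cor: convex}
Let $Q\subset\Ll(X)$ be any convex set and $0<\ep<1$. Suppose that $\De_0\in Q$ and that $c(\De_0)$ lies in the relative interior of $c(Q)$. Then the conclusion of Theorem \ref{thm: main} (1) holds for $P=\ep\De_0+(1-\ep)Q$.
\end{corollary}

When $(X,\De_0)$ is klt, we can also dispense with the convex set and the interior point.

\begin{theorem}\label{thm: klt}
Let $(X,\De_0)$ be a klt pair with log canonical model $X\dto Z_0$ over $U$, and let $0<\ep<1$. Consider all the pairs
\[
(X,\ \ep\De_0+(1-\ep)B),\qquad B\in\Ee_\pi(\Ll(X)).
\]
Their log canonical models over $U$ have dimension at least $\dim Z_0$, and only finitely many of these models have dimension $\dim Z_0$.
\end{theorem}

For example, on a projective klt variety with $K_X$ big, the boundaries $\De$ such that $(X,(1+\ep)\De)$ is lc give finitely many log canonical models. The threefold of \cite{LL26} shows that $\ep>0$ is necessary. Remarks \ref{rmk: delta}--\ref{rmk: irrational} show that one cannot omit the positivity of $\delta$, the rationality of $\Pi$, the interior point in Corollary \ref{cor: convex}, or the klt and dimension conditions in Theorem \ref{thm: klt}.

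Decompositions of this kind go back to Shokurov's geography of log models \cite{Sho96,SC11}. The closest recent result is due to Hu and Huang \cite[Theorem 1.4]{HuH26}, who build on Hashizume \cite{Has26}. They prove finiteness of all minimal model programs for $\ep$-lc pairs whose classes lie in a \emph{compact} set satisfying a bigness condition. The second assertion of Corollary \ref{cor: ample} combines their theorem with Theorem \ref{thm: main} (2).

The proof of Theorem \ref{thm: main} starts from the bound on lengths of extremal rays \cite{Kaw91,Fuj11}. A familiar consequence is that a nef Cartier divisor added with coefficient greater than $2\dim X$ is trivial on every step of a minimal model program (see for instance \cite[Lemma 4.4]{BZ16}). We replace the nef divisor by a rational subspace $L\subset N^1(X/U)$. If a class can be moved far enough along $L$, as measured by every integral linear form on $L$, then its minimal model programs are trivial on $L$. We call such a class $L$-deep. A compactness argument shows that $c(P)$ splits into finitely many pieces, each of which is deep for some $L$ and can be projected along $L$ into a polytope of deep classes. This argument is not effective. For Theorem \ref{thm: klt}, we move from $\De_0$ towards $B$ in a bounded number of steps, applying Corollary \ref{cor: ample} each time on the base of the Iitaka fibration. The passage to that base follows \cite{FM00,Li20,Jia20}.

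Section \ref{sec: preliminaries} collects known results. Deep classes are studied in Section \ref{sec: deep}. Section \ref{sec: finiteness} contains the proofs of the statements above and the examples.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Notation and conventions}
We follow \cite{BCHM10} for singularities of pairs, but $a(E,X,\De)$ denotes the log discrepancy. A variety is of klt type if it carries a klt boundary. It is of Fano type over $U$ if it carries a klt boundary $\De$ with $-(K_X+\De)$ ample over $U$. A contraction is a projective morphism $g\colon V\to Y$ of normal varieties with $g_*\Oo_V=\Oo_Y$. By Stein factorization, we may assume that $\pi$ is a contraction. We write $n=\dim X$.

A birational contraction $X\dto V$ is a birational map which extracts no divisor, and $D_V$ denotes the pushforward of a divisor $D$. The map is $D$-non-positive if $D$ and $D_V$ are $\Rr$-Cartier and $p^*D\geq q^*D_V$ for a common resolution $p\colon W\to X$, $q\colon W\to V$. Two rational maps from $X$ are identified if they differ by an isomorphism of the targets over $U$.

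A divisor is \emph{$U$-principal} if it has the form $\xi=\sum r_i\di(s_i)+\pi^*M$, with $r_i\in\Rr$, $s_i\in\Cc(X)^*$ and $M$ an $\Rr$-Cartier divisor on $U$. This expression defines a divisor on every birational model of $X$ over $U$, compatibly with pullback and pushforward, and we denote all of them by $\xi$. The system $|D/U|_\Rr$ consists of the effective divisors of the form $D+\xi$.

The classes of Cartier divisors form a lattice in the real vector space $N^1(X/U)$, and the words ``rational'' and ``integral'' refer to this lattice. A rational polyhedron is an intersection of finitely many closed rational affine half-spaces. A polytope is the convex hull of a finite set. We call a finite union of relative interiors of rational polyhedra a \emph{semilinear} set. Semilinear sets are stable under Boolean operations, and under images and preimages by rational affine maps. The members of $\Ll(X)$ supported on a given reduced divisor form a rational polytope \cite[Lemma 3.7.2]{BCHM10}, on which $c$ is a rational affine map.

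\subsection{Ample model and log canonical model}

\begin{definition}[{\cite[Definition 3.6.5]{BCHM10}}]
Let $D$ be an $\Rr$-Cartier divisor on $X$, and let $Z$ be normal and projective over $U$. A rational map $\phi\colon X\dto Z/U$, resolved by $p\colon W\to X$ and $q\colon W\to Z$, is the \emph{ample model} of $D$ over $U$ if $q$ is a contraction and
\[
p^*D\sim_{\Rr,U}q^*H+E,
\]
where $H$ is ample over $U$, $E\geq0$, and every member of $|p^*D/U|_\Rr$ is at least $E$. For $\De\in\Ll(X)$, the ample model of $K_X+\De$ is the \emph{log canonical model} of $(X,\De)$. It need not be birational to $X$.
\end{definition}

The ample model is unique \cite[Lemma 3.6.6]{BCHM10}. It does not change if $D$ is replaced by a positive multiple or by an $\Rr$-linearly equivalent divisor over $U$.

\begin{lemma}\label{le: ample models}
Let $D$ be an $\Rr$-Cartier divisor on $X$.
\begin{enumerate}
\item Let $X\dto V/U$ be a birational contraction with $D_V$ $\Rr$-Cartier. Suppose that $D_V+\xi\geq 0$ implies $D+\xi\geq0$ for every $U$-principal $\xi$. (This holds if the map is $D$-non-positive.) Then $D$ and $D_V$ have the same ample model over $U$, if either has one.
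\item Let $g\colon V\to X$ be a contraction. Then $|g^*D/U|_\Rr=g^*|D/U|_\Rr$. If $\phi$ is the ample model of $D$ over $U$, then $\phi\circ g$ is that of $g^*D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D_1,D_2$ be the pullbacks of the two divisors, in either order, to a high common resolution. Put $F=D_2-D_1$. The hypothesis says that $|D_2/U|_\Rr=|D_1/U|_\Rr+F$. Suppose that $D_1\sim_{\Rr,U}q^*H+E$ as in the definition. Then $D_2\sim_{\Rr,U}q^*H+E+F$, and every member of $|D_2/U|_\Rr$ is at least $E+F$. Since $q^*H'+E+F\geq0$ for a general $H'\in|H/U|_\Rr$, we have $E+F\geq0$.

(2) Write a member of $|g^*D/U|_\Rr$ as $g^*(D+\pi^*M)+\sum r_i\di(s_i)$, with the $r_i$ linearly independent over $\Qq$. Its restriction to the generic fiber of $g$ is effective and $\Rr$-linearly trivial, hence zero. So each $s_i$ has trivial divisor on that fiber, and $s_i\in\Cc(X)$. This proves the first claim. The second follows by applying it to a contraction between resolutions of $\phi\circ g$ and $\phi$.
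\end{proof}

\subsection{Minimal model program}
Let $\De\in\Ll(X)$. A \emph{step} of a $(K_X+\De)$-minimal model program (MMP) over $U$ is a diagram
\[
X\xrightarrow{\ f\ }T\xleftarrow{\ f^+\ }X^+
\]
of projective birational morphisms of normal varieties over $U$. Here $f$ is the contraction of a $(K_X+\De)$-negative extremal ray of $\NE(X/U)$, the morphism $f^+$ is small or an isomorphism, and $K_{X^+}+\De_{X^+}$ is $\Rr$-Cartier and ample over $T$. A step is $(K_X+\De)$-non-positive, so $(X^+,\De_{X^+})$ is lc. If $X$ is $\Qq$-factorial, so is $X^+$. An MMP is a sequence of steps, possibly followed by a Mori fiber space.

\begin{theorem}[{\cite[Theorem 1.1]{Fuj11}}]\label{thm: cone}
Let $\De\in\Ll(X)$ and let $R$ be a $(K_X+\De)$-negative extremal ray of $\NE(X/U)$. Then $R$ is spanned by a curve $C$ with $(K_X+\De)\cdot C\geq-2n$. The contraction $X\to T$ of $R$ exists, and every line bundle of degree zero on $R$ is the pullback of a line bundle on $T$.
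\end{theorem}

Suppose that an extremal ray is spanned by a curve. Following Shokurov (see \cite[\S3]{Bir11}), choose a curve $C$ in the ray of least degree with respect to a Cartier divisor ample over $U$, and call it \emph{minimal}. By Theorem \ref{thm: cone},
\begin{equation}\label{eq: minimal curve}
(K_X+\Gamma)\cdot C\geq-2n\quad\text{for every }\Gamma\in\Ll(X).
\end{equation}

The next statement is the good minimal model theorem of \cite{Ope26}, in the form of \cite[Theorem 1.1]{HJL26}, combined with \cite[Theorem 1.7]{HH20}.

\begin{theorem}\label{thm: gmm}
Let $\De\in\Ll(X)$. If $K_X+\De$ is pseudo-effective over $U$, then some finite sequence of steps $X\dto X_m$ over $U$ makes $K_{X_m}+\De_{X_m}$ nef over $U$. If $K_X+\De$ is nef over $U$, then it is semi-ample over $U$.
\end{theorem}

By Lemma \ref{le: ample models}, the log canonical model is then $X\dto X_m\to Z$, where $X_m\to Z$ is the contraction defined by $K_{X_m}+\De_{X_m}$. Thus $(X,\De)$ has a log canonical model over $U$ exactly when $K_X+\De$ is pseudo-effective over $U$.

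The following consequence is not new; compare \cite[Theorem 3.4]{SC11}. We recall the argument of \cite[Lemma 7.1]{BCHM10} in the generality that we need.

\begin{proposition}\label{prop: polytope}
Let $S\subset\Ll(X)$ be a rational polytope. Then $\Ee_\pi(S)$ is a finite union of relative interiors of rational polytopes, on each of which the log canonical model over $U$ is constant.
\end{proposition}

\begin{proof}
Take a log resolution $p$ for all members of $S$, and replace $\De$ by $p_*^{-1}\De+\Exc(p)$. By Lemma \ref{le: ample models}, we may thus assume that $X$ is $\Qq$-factorial. We claim that there are finitely many birational contractions $X\dto Y_j/U$, with $Y_j$ $\Qq$-factorial, such that each $\De\in\Ee_\pi(S)$ has one of them as a weak log canonical model. This means that the map is $(K_X+\De)$-non-positive and $K_{Y_j}+\De_{Y_j}$ is nef over $U$.

We prove the claim for all polytopes and all bases, by induction on $\dim S$. By compactness, it suffices to work near a point $\De_0\in\Ee_\pi(S)$. Apply Theorem \ref{thm: gmm} to $\De_0$. After shrinking $S$ around $\De_0$, the resulting steps are steps for every $\De\in S$. So we may assume that $K_X+\De_0\sim_{\Rr,U}g^*H$, for a contraction $g\colon X\to Z$ and $H$ ample over $U$. There is $a>0$ such that $H$ has degree at least $a$ on every curve contracted by $Z\to U$.

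Let $\De=(1-t)\De_0+t\De_1\in\Ee_\pi(S)$, with $\De_1$ on a proper face of $S$ and $0<t\leq a/(a+2n)$. Then $K_X+\De_1$ is pseudo-effective over $Z$. By induction, it has a weak log canonical model $g_j\colon Y_j\to Z$ over $Z$ taken from a finite list. The map $X\dto Y_j$ is $(K_X+\De)$-non-positive, and
\[
K_{Y_j}+\De_{Y_j}\sim_{\Rr,U}(1-t)g_j^*H+t(K_{Y_j}+\De_{1,Y_j}).
\]
A minimal curve in a negative extremal ray of this divisor could not be contracted by $g_j$. By \eqref{eq: minimal curve}, its degree would be at least $(1-t)a-2nt\geq0$. Hence the divisor is nef over $U$, and the claim follows.

The set of $\De\in S$ having $Y_j$ as a weak log canonical model is a rational polytope. Indeed, non-positivity is given by finitely many rational linear inequalities, and then so is nefness, by \cite[Theorem 4.7.2]{Fuj17} (see also \cite[Proposition 3.2]{Bir11}). On the relative interior of a face of this polytope, the semi-ample divisors $K_{Y_j}+\De_{Y_j}$ vanish on the same curves. They therefore define the same contraction.
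\end{proof}

We also need two standard properties of Iitaka fibrations.

\begin{lemma}\label{le: Iitaka}
Let $\De\in\Ll(X)$ have log canonical model $X\dto Z$ over $U$.
\begin{enumerate}
\item Let $\De'\in\Ll(X)$ have log canonical model $X\dto Z'$ over $U$. If $|K_X+\De-a(K_X+\De')/U|_\Rr\neq\emptyset$ for some $a>0$, then $\Cc(Z')\subset\Cc(Z)$.
\item Let $X\to Y/U$ be a contraction with $\Cc(Y)=\Cc(Z)$. Then the log canonical model $Z'$ of $(X,\De)$ over $Y$ is birational to $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, take $s\in\Cc(Z')^*$. The relatively ample divisor on $Z'$ has an effective representative whose support contains that of $\di(s)$. It gives a divisor $G$ with $G\pm e\di(s)\geq0$ for some $e>0$, where $G\in|K_X+\De/U|_\Rr$ in case (1) and $G\in|K_X+\De/Y|_\Rr$ in case (2). Let $X\dto X_m\to Z$ be given by Theorem \ref{thm: gmm}. On the generic fiber of $X_m\to Z$, the divisor $G_{X_m}$ is effective and $\Rr$-linearly trivial, hence zero. So $s$ has trivial divisor on this fiber, and $s\in\Cc(Z)$.
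\end{proof}

\subsection{Canonical bundle formula}
The following weak form is enough for us.

\begin{lemma}\label{le: cbf}
Let $g\colon V\to Y$ be a contraction of varieties projective over $U$, and let $(V,\Gamma)$ be klt with $K_V+\Gamma\sim_{\Rr}g^*D$ for an $\Rr$-Cartier divisor $D$.
\begin{enumerate}
\item For any $A$ on $Y$ which is ample over $U$, there is a klt pair $(Y,B)$ with $K_Y+B\sim_{\Rr,U}D+A$.
\item If $Y\to U$ is birational and $D\sim_{\Rr,U}0$, then $Y$ is of Fano type over $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The boundary $\Gamma$ is a convex combination of rational klt boundaries $\Gamma_i$ with $K_V+\Gamma_i\sim_{\Qq,Y}0$ (see the proof of \cite[Theorem 3.1]{FG12}). So we may assume that $\Gamma$ is rational. By \cite[Theorems 2.7 and 3.1]{Amb04}, there is a resolution $\nu\colon Y'\to Y$ with $\nu^*D\sim_\Rr K_{Y'}+B'+M$, where $(Y',B')$ is sub-klt, $\nu_*B'\geq0$ and $M$ is nef over $U$. As $M+\nu^*A$ is nef and big over $U$, there is $B''\in|M+\nu^*A/U|_\Rr$ with $(Y',B'+B'')$ sub-klt. Take $B=\nu_*(B'+B'')$.

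(2) Choose a Cartier divisor $E\geq0$ on $Y$ with $-E$ ample over $U$. Apply (1) to $(V,\Gamma+2e\,g^*E)$ and $A=-eE$, for a small $e>0$.
\end{proof}

\section{Deep classes}\label{sec: deep}

In this section we fix a convex set $Q\subset\Ll(X)$ and put $\cC=c(Q)$.

\begin{definition}\label{def: deep}
Let $L\subset N^1(X/U)$ be a rational linear subspace. A class $x\in\cC$ is \emph{$L$-deep} if
\begin{enumerate}
\item $\cC$ contains a neighborhood of $x$ in $x+L$, and
\item for every non-zero integral linear form $\lambda$ on $L$, there is $v\in L$ with $x-v\in\cC$ and $\lambda(v)>2n$.
\end{enumerate}
\end{definition}

Every class in $\cC$ is deep for $L=0$.

\begin{proposition}\label{prop: deep}
Let $\De\in Q$ be such that $x=c(\De)$ is $L$-deep. Let $X=X_0\dto\cdots\dto X_m$ be a sequence of steps of a $(K_X+\De)$-MMP over $U$, and write $D_m$ for $D_{X_m}$.
\begin{enumerate}
\item If $M$ is a Cartier (resp. $\Rr$-Cartier) divisor with $[M]\in L$, then so is $M_m$. The pullbacks of $M$ and $M_m$ to a common resolution are equal.
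\item For every $\Gamma\in\Ll(X)$ with $c(\Gamma)\in x+L$, the sequence consists of steps of a $(K_X+\Gamma)$-MMP. In particular $(X_m,\Gamma_m)$ is lc.
\item If $R$ is an extremal ray of $\NE(X_m/U)$ with $(K_{X_m}+\De_m)\cdot R\leq0$, then $M_m\cdot R=0$ whenever $[M]\in L$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $m$. Assertions (1) and (2) are trivial for $m=0$.

First we deduce (3) from (1) and (2). By (1), the rule $[M]\mapsto[M_m]$ is a well-defined linear map $L\to N^1(X_m/U)$ which preserves integral classes. Suppose that its image is not trivial on $R$. By Definition \ref{def: deep} (1), some $\Gamma\in Q$ with $c(\Gamma)\in x+L$ satisfies $(K_{X_m}+\Gamma_m)\cdot R<0$. Since $(X_m,\Gamma_m)$ is lc, $R$ is spanned by a curve. Let $C$ be a minimal curve in $R$. Then $\lambda([M])=M_m\cdot C$ is a non-zero integral form on $L$. Choose $v$ as in Definition \ref{def: deep} (2), and $\Gamma'\in Q$ with $c(\Gamma')=x-v$. The pair $(X_m,\Gamma'_m)$ is lc, but
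\[
(K_{X_m}+\Gamma'_m)\cdot C=(K_{X_m}+\De_m)\cdot C-\lambda(v)<-2n.
\]
This contradicts \eqref{eq: minimal curve}.

Now let $X_m\xrightarrow{f}T\xleftarrow{f^+}X_{m+1}$ be a further step, and let $M$ be Cartier with $[M]\in L$. By (3) and Theorem \ref{thm: cone}, $M_m=f^*M_T$ for a Cartier divisor $M_T$. As $f^+$ contracts no divisor, $M_{m+1}=(f^+)^*M_T$. Because $L$ is rational, any $\Rr$-Cartier divisor with class in $L$ is a real combination of Cartier divisors with classes in $L$. This gives (1) for $m+1$. Applied to $M=\Gamma-\De$, it shows that the log canonical divisors of $\Gamma$ and $\De$ differ, on both $X_m$ and $X_{m+1}$, by the pullback of an $\Rr$-Cartier divisor on $T$. This gives (2) for $m+1$.
\end{proof}

\begin{corollary}\label{cor: same}
Let $\De,\De'\in Q$. Suppose that $c(\De)$ and $c(\De')$ are $L$-deep and that $c(\De)-c(\De')\in L$.
\begin{enumerate}
\item The pairs $(X,\De)$ and $(X,\De')$ have the same MMPs over $U$.
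\item If one of them has a log canonical model over $U$, then it is also the log canonical model of the other.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition \ref{prop: deep} (2), the two pairs admit the same sequences of steps $X\dto X_m$. By Proposition \ref{prop: deep} (3), the divisors $K_{X_m}+\De_m$ and $K_{X_m}+\De'_m$ agree on every extremal ray on which one of them is non-positive. So they have the same negative extremal rays and the same trivial extremal rays. In particular they admit the same Mori fiber spaces, which proves (1).

For (2), use Theorem \ref{thm: gmm} to choose $X_m$ on which one of the two divisors is nef over $U$. The cone $\NE(X_m/U)$ and its faces are spanned by extremal rays. Hence both divisors are nef over $U$, and they vanish on the same face. Being semi-ample over $U$, they define the same contraction.
\end{proof}

The case $L=0$ and $Q=\Ll(X)$ shows that the log canonical model of $(X,\De)$ depends only on $c(\De)$.

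We now show that deep classes account for all of the unbounded part of the set in Theorem \ref{thm: main}.

\begin{proposition}\label{prop: cover}
Let $\Pi\subset N^1(X/U)$ be a rational polyhedron, $\delta>0$, and
\[
\cP=\{x\in\Pi\mid \Pi\cap\Bb(x,\delta)\subset\cC\}.
\]
Then $\cP$ is covered by finitely many rational polyhedra $\Pi'$ with the following property. There are a rational subspace $L$, a rational polytope $F'\subset\cC$ and a rational affine map $\sigma\colon\Pi'\to F'$ such that
\begin{enumerate}
\item $\sigma(x)-x\in L$ for all $x\in\Pi'$, and
\item all points of $F'$ and all points of $\cP\cap\Pi'$ are $L$-deep.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a rational polyhedron with this property \emph{good}. There are at most countably many good polyhedra $\Pi_1,\Pi_2,\ldots$. If no finite number of them cover $\cP$, choose $x_k\in\cP\setminus\bigcup_{j\leq k}\Pi_j$ for each $k\geq1$. We obtain a contradiction by constructing a good polyhedron which contains $x_k$ for infinitely many $k$. We may pass to subsequences freely.

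\medskip
\noindent\emph{Step 1. The subspace $L$.}
By a diagonal argument, we may assume that $\mu(x_k)$ converges in $[-\infty,+\infty]$ for every rational linear form $\mu$ on $N^1(X/U)$. The forms with finite limit make up a $\Qq$-vector space $\Phi$. Let $L$ be their common kernel. A rational form vanishes on $L$ if and only if it lies in $\Phi$.

Choose a rational complement $L'$ of $L$, and write $x_k=w_k+u_k$ with $w_k\in L'$ and $u_k\in L$. Then $w_k$ converges. A non-zero integral form $\lambda$ on $L$, extended by zero on $L'$, does not lie in $\Phi$. Therefore
\begin{equation}\label{eq: escape}
\lambda(u_k)\to+\infty\quad\text{or}\quad\lambda(u_k)\to-\infty.
\end{equation}

\medskip
\noindent\emph{Step 2. Boxes contained in $\cC$.}
Let $\Pi$ be given by rational inequalities $\mu_i\geq a_i$. Those with $\mu_i\in\Phi$ define a polyhedron in $L'$ which contains every $w_k$. Intersect it with a small rational polytope having $\lim w_k$ in its interior. We get a rational polytope $F\subset L'$, of diameter at most $\delta/2$, which contains $w_k$ for $k\gg0$.

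If $\mu_i\notin\Phi$, then $\mu_i(x_k)\to+\infty$. Choose rational numbers $a_i'\geq a_i+\delta\|\mu_i\|$, and let $\Pi^+$ be the polyhedron given by $\mu_i\geq a_i'$ for these indices. Discarding finitely many terms, we may assume that $w_k\in F$ and $x_k\in\Pi^+$ for all $k$.

Write $\Bb_L(r)=L\cap\Bb(0,r)$. If $x=w+u\in\cP\cap\Pi^+$ with $w\in F$ and $u\in L$, then
\begin{equation}\label{eq: box}
F+u+\Bb_L(\delta/2)\ \subset\ \Pi\cap\Bb(x,\delta)\ \subset\ \cC.
\end{equation}
Indeed, a point on the left is within distance $\delta$ of $x$. It satisfies the inequalities with $\mu_i\in\Phi$ by the choice of $F$, and the others because $x\in\Pi^+$. In particular, \eqref{eq: box} holds with $x=x_k$ and $u=u_k$ for every $k$.

\medskip
\noindent\emph{Step 3. A criterion for deepness.}
Let $\Lambda$ be the finite set of integral forms $\lambda$ on $L$ with $\|\lambda\|\leq 8n/\delta$ and $\lambda(u_k)\to+\infty$. Choose rational numbers $r_\lambda>\lambda(u_1)+2n$, and put
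\[
\Omega=\{u\in L\mid\lambda(u)\geq r_\lambda\text{ for all }\lambda\in\Lambda\}.
\]
For $k\gg0$, the point $u_k$ lies in the interior of $\Omega$ in $L$.

We claim that a point $x=w+u$, with $w\in F$ and $u\in\Omega$, is $L$-deep as soon as $x+\Bb_L(\delta/4)\subset\cC$. Condition (1) of Definition \ref{def: deep} is clear. Let $\lambda$ be a non-zero integral form on $L$. If $\|\lambda\|>8n/\delta$, then some $v\in\Bb_L(\delta/4)$ has $\lambda(v)>2n$, and $x-v\in\cC$. Otherwise we take $v=u-u_k$, so that $x-v=w+u_k\in\cC$ by \eqref{eq: box}. If $\lambda\in\Lambda$, then $\lambda(v)>2n$ for $k=1$. If $\lambda\notin\Lambda$, then $\lambda(u_k)\to-\infty$ by \eqref{eq: escape}, and $\lambda(v)>2n$ for $k\gg0$. This proves the claim.

\medskip
\noindent\emph{Step 4. The good polyhedron.}
Put $\Pi'=(F+\Omega)\cap\Pi^+$. It contains $x_k$ for $k\gg0$. By \eqref{eq: box} and Step 3, every point of $\cP\cap\Pi'$ is $L$-deep. Choose a rational point $u^*\in\Omega$ within distance $\delta/4$ of some $u_k$, and set
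\[
F'=F+u^*,\qquad \sigma(w+u)=w+u^*.
\]
Then $F'+\Bb_L(\delta/4)\subset F+u_k+\Bb_L(\delta/2)\subset\cC$. By Step 3, every point of $F'$ is $L$-deep. Hence $\Pi'$ is good.
\end{proof}

\section{Finiteness of log canonical models and its corollaries}\label{sec: finiteness}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Apply Proposition \ref{prop: cover} with $\cC=c(Q)$, so that $\cP=c(P)$. We obtain finitely many polyhedra $\Pi_j$ covering $c(P)$, with maps $\sigma_j\colon\Pi_j\to F_j'$. Lift the vertices of all the $F'_j$ to $Q$, and let $P_0\subset Q$ be the convex hull of the lifts. Then $F'_j\subset c(P_0)$ for every $j$.

Let $\De\in P$, and take any $j$ with $c(\De)\in\Pi_j$. Choose $\De'\in P_0$ with $c(\De')=\sigma_j(c(\De))$. Corollary \ref{cor: same} applies to $\De$ and $\De'$, and its first part proves (2).

Let $S\subset\Ll(X)$ be a rational polytope containing $P_0$. By Proposition \ref{prop: polytope}, its members have finitely many log canonical models $\phi_1,\ldots,\phi_q$, and the sets $\Sigma_i^0=c(\Aa_{\phi_i,\pi}(S))$ are semilinear. By Corollary \ref{cor: same} (2), the log canonical model of $\De$, if it exists, is one of the $\phi_i$. Since the model depends only on the numerical class, it equals $\phi_i$ if and only if $\sigma_j(c(\De))\in\Sigma_i^0$. Thus (1) holds with the semilinear sets
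\[
\Sigma_i=\bigcup_j\sigma_j^{-1}(\Sigma_i^0). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: ample}]
Choose $\delta>0$ such that $\Bb([A],\delta)$ consists of classes ample over $U$. Let $B\in\Ll(X)$ and let $A'$ be ample over $U$. By Bertini's theorem, $A'+B$ is $\Rr$-linearly equivalent over $U$ to a member of $\Ll(X)$. Hence $A+B$ is equivalent to a member of the set $P$ of Theorem \ref{thm: main}, for $Q=\Ll(X)$ and $\Pi=N^1(X/U)$. The first assertion follows.

Now let $U$ be a point and $(X,\De_0)$ be klt. Let $Q$ be the convex set of big klt boundaries. For $B$ and $A'$ as above, write
\[
A'+B=\big((1-e)B+e\De_0\big)+\big(A'+e(B-\De_0)\big).
\]
For small $e>0$, the first term is a klt boundary and the second is ample. So $A'+B$ is $\Rr$-linearly equivalent to a member of $Q$. By Theorem \ref{thm: main} (2), every $(K_X+A+B)$-MMP is an MMP for a member of one polytope $P_0\subset Q$. The members of $P_0$ are $\ep$-lc for a common $\ep>0$.

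We conclude by \cite[Theorem 1.4]{HuH26}, which includes the following statement. Let $\mathcal K\subset N^1(X)$ be a compact set of classes $[D]$ with $D-K_X$ big. Then the MMPs of the $\ep$-lc pairs $(X,\De)$ with $c(\De)\in\mathcal K$ have bounded length, and yield finitely many marked models and marked Mori fiber spaces. We take $\mathcal K=c(P_0)$.
\end{proof}

\begin{remark}
Theorem \ref{thm: main} (2) uses neither termination nor abundance. For $X$ of klt type, the first assertion of Corollary \ref{cor: ample} is also independent of \cite{Ope26,HJL26}. Indeed, one can work with klt boundaries which are big over $U$. For these, Theorem \ref{thm: gmm} and finiteness on polytopes follow from \cite{BCHM10} and \cite[Theorem 1.7]{HH20}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor: convex}]
Put $x_0=c(\De_0)$, and let $\Pi$ be the smallest rational affine subspace containing $c(Q)$. Choose a polytope $S_0\subset Q$ such that $c(S_0)$ is a neighborhood of $x_0$ in the affine span of $c(Q)$. Let $S\subset\Ll(X)$ be a rational polytope containing $S_0$, and let $F$ be the face of $c(S)$ which has $x_0$ in its relative interior. Then $F$ contains $c(S_0)$. The affine span of $F$ is rational, so it contains $\Pi$. Hence
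\[
\Pi\cap\Bb(x_0,r)\subset F\subset c(\Ll(X))
\]
for some $r>0$. By convexity, $\Pi\cap\Bb(c(\De),\ep r)\subset c(\Ll(X))$ for every $\De\in\ep\De_0+(1-\ep)Q$. Now apply Theorem \ref{thm: main} to the convex set $\Ll(X)$, the polyhedron $\Pi$ and $\delta=\ep r$.
\end{proof}

The proof of Theorem \ref{thm: klt} needs three lemmas. In the first, the total space is not fixed.

\begin{lemma}\label{le: descent}
Let $Y$ be normal and projective over $U$, and let $A\geq0$ be ample over $U$ on $Y$. There is a finite set $\Psi$ of rational maps from $Y$ with the following property. Let $g\colon V\to Y$ be a contraction and $(V,\Gamma)$ be a klt pair such that
\[
\Gamma\geq g^*A\quad\text{and}\quad K_V+\Gamma\sim_{\Rr,Y}0.
\]
Then the log canonical model of $(V,\Gamma)$ over $U$, if it exists, is $\psi\circ g$ for some $\psi\in\Psi$.
\end{lemma}

\begin{proof}
Write $K_V+\Gamma\sim_\Rr g^*D$. Apply Lemma \ref{le: cbf} (1) to $(V,\Gamma-g^*A)$ and $\frac12A$. This gives a klt pair $(Y,B)$ with $D\sim_{\Rr,U}K_Y+\frac12A+B$. The lemma follows from Corollary \ref{cor: ample} and Lemma \ref{le: ample models} (2).
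\end{proof}

\begin{lemma}\label{le: extractions}
Let $X\dto Y/U$ be a dominant rational map, with $Y$ normal and projective over $U$. Let $\Mm(Y)$ be the set of projective birational morphisms $Y'\to Y$ such that
\begin{enumerate}
\item $Y'$ is of Fano type over $Y$, and
\item $X\dto Y'$ is the composite of a birational contraction $X\dto V'$ and a contraction $V'\to Y'$.
\end{enumerate}
Then $\Mm(Y)$ is finite.
\end{lemma}

\begin{proof}
Fix a resolution $W\to Y$ of $X\dto Y$. By (2), every prime divisor on $Y'$ is dominated by a prime divisor of $X$. If the former is exceptional over $Y$, then the strict transform on $W$ of the latter has image of codimension at least two in $Y$. There are only finitely many such prime divisors on $W$, and each determines one valuation of $\Cc(Y)$. So there are finitely many possibilities for the set of exceptional divisors of $Y'\to Y$.

Two members of $\Mm(Y)$ with the same exceptional divisors are isomorphic in codimension one. Fix one such class, and let $Y''$ be a small $\Qq$-factorialization of a member. By Lemma \ref{le: ample models} (1), every member of the class is the ample model over $Y$ of an effective divisor $D$ on $Y''$. The variety $Y''$ is of Fano type over $Y$, so there is a klt pair $(Y'',B)$ with $A=-(K_{Y''}+B)$ ample over $Y$. For small $e>0$ we have
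\[
eD=K_{Y''}+A+(B+eD),\qquad B+eD\in\Ll(Y'').
\]
The class is therefore finite by Corollary \ref{cor: ample}.
\end{proof}

\begin{lemma}\label{le: lowering}
Let $(X,\Theta+G)$ be a $\Qq$-factorial klt pair with $\Theta,G\geq0$ and $K_X+\Theta$ pseudo-effective over $U$. Let $X\dto Y$ be the log canonical model of $(X,\Theta+G)$ over $U$. Then it is the composite of a birational contraction $X\dto V$ and a contraction $V\to Y$, with $V$ $\Qq$-factorial, such that
\begin{enumerate}
\item there is a klt pair $(V,\Xi)$ with $\Xi\geq\Theta_V$ and $K_V+\Xi\sim_{\Rr,Y}0$, and
\item $(V,\Theta_V)$ and $(X,\Theta)$ have the same log canonical model over $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\dto X_m\to Y$ be given by Theorem \ref{thm: gmm} for $\Theta+G$. For a prime divisor $E$ on $X$, put
\[
\nu_E=a(E,X_m,\Theta_{X_m}+G_{X_m})-a(E,X,\Theta+G)\geq0,
\]
and let $N=\sum\nu_EE$. Only contracted divisors occur in $N$. If $E$ is contracted and $\nu_E\leq\mult_EG$, then $a(E,X_m,\Theta_{X_m}+G_{X_m})\leq1$. By \cite[Corollary 1.4.3]{BCHM10}, there is a projective birational morphism $V\to X_m$, with $V$ $\Qq$-factorial, which extracts exactly these divisors. The crepant boundary on $V$ is $\Xi=(\Theta+G-N)_V\geq\Theta_V$. This proves (1).

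Let $\xi$ be $U$-principal with $K_V+\Theta_V+\xi\geq0$. Then $K_{X_m}+\Theta_{X_m}+G_{X_m}+\xi\geq0$. Pulling back to a common resolution and pushing forward to $X$, we get
\[
K_X+\Theta+(G-N)+\xi\geq0.
\]
Along a divisor contracted by $X\dto V$, the coefficient of $G-N$ is negative, so that of $K_X+\Theta+\xi$ is positive. Along the other divisors of $X$, the latter coefficient is non-negative by assumption. Now (2) follows from Lemma \ref{le: ample models} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: klt}]
Passing to a small $\Qq$-factorialization, we may assume that $X$ is $\Qq$-factorial. For $B\in\Ee_\pi(\Ll(X))$, write $B_t=(1-t)\De_0+tB$. For $\theta\geq0$ we have
\begin{equation}\label{eq: rescale}
K_X+B_{(1+\theta)t}+\theta(K_X+\De_0)=(1+\theta)(K_X+B_t).
\end{equation}

By Theorem \ref{thm: gmm}, the systems $|K_X+\De_0/U|_\Rr$ and $|K_X+B/U|_\Rr$ are non-empty. By Lemma \ref{le: Iitaka} (1), the function field of the log canonical model of $(X,B_t)$ is independent of $t\in(0,1)$, and contains $\Kk=\Cc(Z_0)$. This gives the lower bound on the dimension. Let $\cB$ be the set of those $B$ for which equality holds. As $\Kk$ is algebraically closed in $\Cc(X)$, the function field is then equal to $\Kk$. Call $t\in(0,1-\ep]$ \emph{admissible} if the pairs $(X,B_t)$, $B\in\cB$, have finitely many log canonical models over $U$. We have to show that $1-\ep$ is admissible.

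By a model of $\Kk$ we mean a normal variety $Y$, projective over $U$, which is birational to $Z_0$ over $U$. The ample divisor on $Z_0$ becomes big over $U$ on a common resolution of $Y$ and $Z_0$. Hence we can fix, for each model $Y$, a small effective divisor $A^Y$ on $Y$ which is ample over $U$, and $G^Y\in|K_X+\De_0/U|_\Rr$, such that
\begin{equation}\label{eq: big}
p^*G^Y\geq q^*A^Y
\end{equation}
whenever $p\colon W\to X$ and $q\colon W\to Y$ resolve $X\dto Y$.

\medskip
\noindent\emph{Step 1. Some $t_0>0$ is admissible.}
We use equidimensional toroidal reduction (\cite[Theorem 2.1, Proposition 4.4, Remark 4.5]{AK00} and \cite[Theorem 1.1]{ADK13}). It gives a projective birational morphism $\mu\colon X'\to X$ and an equidimensional contraction $f\colon X'\to Y$ onto a smooth model of $\Kk$. Here $X'$ is $\Qq$-factorial and toroidal, and its toroidal boundary contains $\Exc(\mu)$ and $\Supp\mu_*^{-1}\De_0$. For a small $a>0$, the boundary $\Gamma_0=\mu^{-1}_*\De_0+(1-a)\Exc(\mu)$ is klt, and
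\[
K_{X'}+\Gamma_0=\mu^*(K_X+\De_0)+E
\]
with $E\geq0$ exceptional.

For $B\in\cB$, write $K_{X'}+B'=\mu^*(K_X+B)$. Then $(X',B')$ is sub-lc, and $B'$ is bounded below by the fixed exceptional divisor $\mu^*K_X-K_{X'}$. So there is $0<t_0\leq\min\{\frac14,1-\ep\}$, independent of $B$, such that $(1-r)\Gamma_0+rB'\geq0$ for $0\leq r\leq 2t_0$. Choose $0<\theta\leq1$ with $(X',\Gamma_0+2\theta\mu^*G^Y)$ klt. Put $r=(1+\theta)t_0\leq\frac12$ and
\[
\Theta=(1-r)\Gamma_0+rB'+\theta\mu^*G^Y.
\]
Then $(X',\Theta)$ is klt, and $\Theta\geq\theta f^*A^Y$ by \eqref{eq: big}. By \eqref{eq: rescale},
\[
K_{X'}+\Theta\sim_{\Rr,U}(1+\theta)\mu^*(K_X+B_{t_0})+(1-r)E.
\]
So $(X',\Theta)$ and $(X,B_{t_0})$ have the same log canonical model over $U$.

Apply Theorem \ref{thm: gmm} to $(X',\Theta)$ over $Y$. We get $X'\dto V'\to Y'\to Y$, where $Y'$ is the log canonical model over $Y$. By Lemma \ref{le: Iitaka} (2), $Y'\to Y$ is birational. An exceptional divisor of this morphism would be dominated by a divisor of $X'$ whose image in $Y$ has codimension at least two. This is impossible because $f$ is equidimensional. As $Y$ is smooth, $Y'=Y$. Now Lemma \ref{le: descent}, for $Y$ and $\theta A^Y$, applies to $(V',\Theta_{V'})$. Hence $t_0$ is admissible.

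\medskip
\noindent\emph{Step 2. Increasing $t$ by a fixed factor.}
Fix $G\in|K_X+\De_0/U|_\Rr$ and $\eta>0$ such that $(X,\De_0+\frac{\eta}{\ep}G)$ is klt. Suppose that $t<1-\ep$ is admissible. We show that
\[
s=\min\{(1+\eta)t,\ 1-\ep\}
\]
is admissible. Starting from $t_0$, this reaches $1-\ep$ after finitely many steps.

Since $t$ is admissible, it suffices to consider those $B\in\cB$ for which $(X,B_t)$ has a given log canonical model $Y$. By Lemma \ref{le: extractions}, the set $\Mm(Y)\cup\{Y\}$ is finite, say with $l$ elements. Let $G'\in|K_X+\De_0/U|_\Rr$ be the average of the divisors $G^{Y'}$ over this set. For $\theta>0$, put
\[
r=(1+\theta)s,\qquad \gamma=(1+\theta)\Big(\frac st-1\Big),\qquad \Theta=B_r+\theta G'.
\]
Then $r=(1+\theta+\gamma)t$, so \eqref{eq: rescale} gives
\begin{align*}
K_X+\Theta&\sim_{\Rr,U}(1+\theta)(K_X+B_s),\\
K_X+\Theta+\gamma G&\sim_{\Rr,U}(1+\theta+\gamma)(K_X+B_t).
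\end{align*}
Moreover,
\[
\Theta+\gamma G=rB+(1-r)\Big(\De_0+\frac{\theta G'+\gamma G}{1-r}\Big).
\]
As $\theta\to0$, the divisor in parentheses tends to $\De_0+\frac{s/t-1}{1-s}G\leq\De_0+\frac\eta\ep G$. So we can fix $\theta>0$, independent of $B$, such that $r<1$ and $(X,\Theta+\gamma G)$ is klt. The log canonical model of this pair is $Y$.

Lemma \ref{le: lowering}, applied to $\Theta$ and $\gamma G$, gives $X\dto V\to Y$ and $\Xi\geq\Theta_V$. The klt pair $(V,\Theta_V)$ has the same log canonical model over $U$ as $(X,B_s)$. Apply Theorem \ref{thm: gmm} to $(V,\Theta_V)$ over $Y$, to get
\[
V\dto V'\xrightarrow{\ g\ }Y'\to Y,
\]
where $Y'$ is the log canonical model over $Y$. By Lemma \ref{le: Iitaka} (2), $Y'\to Y$ is birational. As $K_V+\Xi\sim_{\Rr,Y}0$, the pair $(V',\Xi_{V'})$ is klt and $K_{V'}+\Xi_{V'}\sim_{\Rr,Y}0$. By Lemma \ref{le: cbf} (2), $Y'$ is of Fano type over $Y$. Thus $Y'\in\Mm(Y)$.

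Since $X\dto V'$ extracts no divisor, \eqref{eq: big} yields $\Theta_{V'}\geq\frac{\theta}{l}g^*A^{Y'}$. Also $K_{V'}+\Theta_{V'}\sim_{\Rr,Y'}0$. Apply Lemma \ref{le: descent} to each of the finitely many $Y'\in\Mm(Y)$, with the divisor $\frac\theta lA^{Y'}$. It leaves finitely many possibilities for the log canonical model of $(X,B_s)$. Hence $s$ is admissible.
\end{proof}

We finish by showing that the hypotheses are needed. Let $E$ be an elliptic curve. For $m\geq1$, let $F_m$ be a general fiber of
\[
\varphi_m\colon E\times E\to E,\qquad (x,y)\mapsto x+my.
\]

\begin{remark}\label{rmk: delta}
For $0<t\leq 1$, the log canonical model of $(E\times E,tF_m)$ is $\varphi_m$ (compare \cite{LL26}). So Theorem \ref{thm: main} (1) fails for $\delta=0$. Taking $\De_0=0$, we also see that in Theorem \ref{thm: klt} there may be infinitely many models of dimension $\dim Z_0+1$.
\end{remark}

\begin{remark}\label{rmk: lc}
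The following is a variant of a construction of Koll\'ar which is used in \cite[\S1]{HuH26}. Let $q\colon X=\Pp(\Oo\oplus\Oo(1))\to E\times E$, with $\Oo(1)$ very ample. The tautological divisor $H$ is free and big, and it vanishes exactly on the curves in the negative section $S_0$. Put $\De_0=S_0+M$ with $M\in|2H|$ general, so that $K_X+\De_0\sim H$. The boundary $B_m=\De_0+q^*F_m$ is lc, and
\[
K_X+\ep\De_0+(1-\ep)B_m\sim_\Rr H+(1-\ep)q^*F_m.
\]
This divisor is semi-ample and big, and it vanishes exactly on the fibers of $\varphi_m$ in $S_0$. We get infinitely many birational log canonical models. So Theorem \ref{thm: klt} fails if $(X,\De_0)$ is only lc. Taking for $Q$ the convex hull of $\De_0$ and the $B_m$, we see that Corollary \ref{cor: convex} fails without the interior point, even if $K_X+\De$ is big for all $\De\in Q$.
\end{remark}

\begin{remark}\label{rmk: irrational}
Theorem \ref{thm: main} (1) can fail when $\Pi$ is an irrational hyperplane. Let $X$ be the Kummer surface of $E\times E$, and let $g$ be the automorphism induced by $\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$. It preserves each of the sixteen exceptional curves. Its action on $N^1(X)$ is diagonalizable, with simple eigenvalues $\beta>1$ and $\beta^{-1}$, and all other eigenvalues equal to $1$. Let $L$ be the sum of the eigenspaces for $\beta$ and $1$.

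Let $C\subset X$ be the $(-2)$-curve coming from $E\times\{0\}$. The curves $g^{-k}(C)$, $k\geq0$, are distinct. For an ample Cartier divisor $H$, the divisor $D=2H+(H\cdot C)C$ is nef and big and vanishes only on $C$, and $D-\frac12C$ is ample. The classes $x_k=\beta^k(g^k)^*[D]$ all lie in $\Pi=[D]+L$. The operators $(g^{-k})^*$, $k\geq0$, are uniformly bounded on $L$. So there is $\delta>0$ such that
\[
(g^{-k})^*(x_k+v)-\tfrac12[C]=(\beta^k-1)[D]+[D-\tfrac12C]+(g^{-k})^*v
\]
is ample for all $k\geq0$ and all $v\in L$ with $\|v\|\leq\delta$. As $K_X\sim0$, it follows that $\Pi\cap\Bb(x_k,\delta)\subset c(\Ll(X))$. But the log canonical model attached to $x_k$ contracts exactly the curve $g^{-k}(C)$, so these maps are all different.
\end{remark}

\begin{thebibliography}{BCHM10}

\bibitem[ADK13]{ADK13} D.~Abramovich, J.~Denef and K.~Karu, \emph{Weak toroidalization over non-closed fields}, Manuscripta Math. \textbf{142} (2013), 257--271.

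\bibitem[AK00]{AK00} D.~Abramovich and K.~Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. \textbf{139} (2000), 241--273.

\bibitem[Amb04]{Amb04} F.~Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. \textbf{67} (2004), 229--255.

\bibitem[Bir11]{Bir11} C.~Birkar, \emph{On existence of log minimal models II}, J. Reine Angew. Math. \textbf{658} (2011), 99--113.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BZ16]{BZ16} C.~Birkar and D.-Q. Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 283--331.

\bibitem[Fuj11]{Fuj11} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

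\bibitem[Fuj17]{Fuj17} O.~Fujino, \emph{Foundations of the minimal model program}, MSJ Memoirs \textbf{35}, Mathematical Society of Japan, 2017.

\bibitem[FG12]{FG12} O.~Fujino and Y.~Gongyo, \emph{On canonical bundle formulas and subadjunctions}, Michigan Math. J. \textbf{61} (2012), 255--264.

\bibitem[FM00]{FM00} O.~Fujino and S.~Mori, \emph{A canonical bundle formula}, J. Differential Geom. \textbf{56} (2000), 167--188.

\bibitem[Has26]{Has26} K.~Hashizume, \emph{Full termination of MMP for klt pairs with big boundaries}, arXiv:2609.33679.

\bibitem[HH20]{HH20} K.~Hashizume and Z.~Hu, \emph{On minimal model theory for log abundant lc pairs}, J. Reine Angew. Math. \textbf{767} (2020), 109--159.

\bibitem[HuH26]{HuH26} Z.~Hu and Z.~Huang, \emph{Termination and finiteness of log canonical MMPs with an ample divisor in the boundary}, arXiv:2612.37599.

\bibitem[HJL26]{HJL26} Z.~Hu, Y.~Ji and K.~Liu, \emph{Log abundance via pluricanonical nonvanishing}, arXiv:2612.25116.

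\bibitem[Jia20]{Jia20} J.~Jiao, \emph{On the finiteness of ample models}, arXiv:2005.02613.

\bibitem[Kaw91]{Kaw91} Y.~Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. \textbf{105} (1991), 609--611.

\bibitem[LL26]{LL26} X.~Li and Z.~Li, \emph{Log canonical models of a fixed variety with varying boundaries}, arXiv:2609.03305.

\bibitem[Li20]{Li20} Z.~Li, \emph{On finiteness of log canonical models}, arXiv:2006.01370.

\bibitem[Ope26]{Ope26} OpenAI, \emph{Log abundance in characteristic zero}, preprint, 2026, github.com/openai/math.

\bibitem[Sho96]{Sho96} V.~V. Shokurov, \emph{3-fold log models}, J. Math. Sci. \textbf{81} (1996), 2667--2699.

\bibitem[SC11]{SC11} V.~V. Shokurov and S.~R. Choi, \emph{Geography of log models: theory and applications}, Cent. Eur. J. Math. \textbf{9} (2011), 489--534.

\end{thebibliography}

\end{document}
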